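# Sharp Regularity of Selections of Set-Valued Functions of Several Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lipschitz set-valued function of one variable with compact images has a Lipschitz selection. We determine what remains of this theorem for $m\ge2$ variables and general compact images in $\mathbb R^n$, $n\ge 2$. There is always a selection whose $L^1$ modulus of continuity is $O(\delta\log(1/\delta))$, and we construct a set-valued function for which no selection does better. In particular, selections of bounded variation need not exist. The lower estimate holds also for probability measures carried by the images. As examples we obtain the optimal order $\log N$ for the variation of selections when the images have at most $N$ points, and the optimal modulus of continuity of a randomized substitute for the Steiner point.

**Key words:** compact sets, set-valued functions, selections, bounded variation, modulus of continuity, metric chains, Kantorovich distance, Steiner point.

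**Mathematics Subject Classification 2020:** 26E25, 54C65, 26B30, 49Q22

## 1 Introduction

This paper finds the best regularity in the mean that can be guaranteed for a selection of a Lipschitz set-valued function (multifunction) $F:[0,1]^m\to K(\mathbb R^n)$ with general compact images. If the images are convex, the Steiner point gives a Lipschitz selection [2], and if $n=1$ so does the minimum. For $m=1$, Hermes [9] proved that a Lipschitz selection exists without any convexity. His theorem was extended to multifunctions of bounded variation and to metric spaces [3, 5]. In [7] such selections are organized into metric chains and used for approximation.

For $m,n\ge2$ there may be no continuous selection, as the complex example $F(z)=\{w:w^2=z|z|\}$ shows. This obstruction disappears once jumps are allowed, so the natural form of Hermes' theorem in several variables is the existence of a selection of bounded variation. Parusiński and Rainer [13] proved such a theorem for the roots of polynomials with sufficiently smooth coefficients. To our knowledge the case of a general Lipschitz multifunction has remained undecided. The closest negative result we know is Schioppa's purely unrectifiable normal current in $\mathbb R^4$ [14], built by repeated two-valued perturbations. There the sizes of the perturbations are square summable, so the first $J$ of them add up to at most $C\sqrt J$.

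One can also avoid the topological obstruction by selecting a probability measure on each image, and ask for Lipschitz dependence in the Kantorovich distance. Such families are studied for convex images in [6], and continuous weights on finite sets in [4]. This is a separate question, because in several variables a regular family of measures need not be a superposition of equally regular functions [11].

We answer both questions in the negative and find the exact loss. Metric chains running across dyadic scales easily give a selection with $L^1$ modulus of continuity $O(\delta\log(1/\delta))$. Our main result is that this is optimal for all $m,n\ge2$, even among measure-valued selections. The example is built by repeatedly inserting one piecewise affine multifunction, all of whose pieces have negative divergence. This sign condition lets us perturb the slopes by a fixed amount, on average, at every step while they stay in the unit ball. We also construct a random point of a compact set which attains the same modulus, and which is $O(\log N)$-Lipschitz in the mean on sets of at most $N$ points. This order is optimal too.

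The paper is organized as follows. Section 2 fixes the notation. The basic multifunction is constructed in Section 3 and iterated in Section 4. Section 5 contains the matching upper and lower estimates for selections. Random chains are studied in Section 6. In Section 7 the results are applied to finite images, to selectors of non-convex sets and to expected values.

## 2 Preliminaries

We use the following notions throughout.

- $K(\mathbb R^n)$ is the space of nonempty compact subsets of $\mathbb R^n$, with the Hausdorff distance $\operatorname{haus}$. The number of points of $K$ is $\#K$.

- $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. The operator norm is $\|\cdot\|$, and the maximum norm is $|\cdot|_\infty$.

- For a measurable function $f$ on $[0,1]^m$ with values in a metric space $(X,\rho)$, we put
$$\omega(f,\delta)=\sum_{i=1}^m\int\rho\big(f(x+\delta e_i),f(x)\big)\,dx,\qquad \operatorname{Var}(f)=\liminf_{\delta\to0}\frac{\omega(f,\delta)}\delta .$$
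The integrals are over those $x$ for which both values are defined. For integrable $f$ with values in $\mathbb R^n$, $\operatorname{Var}(f)$ is the sum of the total variations of the distributional partial derivatives of $f$ in $(0,1)^m$. Thus it is finite exactly when $f\in BV$ [1].

- The Kantorovich distance $W(\mu,\nu)$ of two probability measures is the infimum of $\mathbb E|X-Y|$ over random vectors $X,Y$ with laws $\mu,\nu$. Equivalently, it is the supremum of $\int u\,d\mu-\int u\,d\nu$ over 1-Lipschitz functions $u$.

- A *selection* of $F$ is a measurable function $f$ with $f(x)\in F(x)$. A *probabilistic selection* is a measurable family $\mu=(\mu_x)$ of probability measures with $\mu_x(F(x))=1$, and $\omega(\mu,\delta)$ is computed with $\rho=W$. A selection is the special case of point masses.

- As in [7], a sequence $a_j\in K_j$ in which $a_{j+1}$ is a point of $K_{j+1}$ nearest to $a_j$ is called a *metric chain*. It satisfies $|a_{j+1}-a_j|\le\operatorname{haus}(K_j,K_{j+1})$.

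- The letters $c,C$ denote positive constants which may change from line to line.

## 3 A piecewise affine multifunction with negative divergence

The divergence of a single-valued Lipschitz function vanishing on the boundary of a square has mean zero. In this section we show that for a multifunction it can be negative on every piece.

**Definition 3.1.** Let $\mathcal T$ be a finite partition of a square $Q$ into closed convex polygons with disjoint interiors. For each $T\in\mathcal T$ let $\mathcal G_T$ be a finite nonempty set of affine maps $\mathbb R^2\to\mathbb R^2$. If the set
$$G(u)=\{g(u):g\in\mathcal G_T\},\qquad u\in T,$$
does not depend on the choice of $T\ni u$, we call $G$ a **piecewise affine multifunction** and the maps $g$ its **pieces**.

**Lemma 3.2.** *There is a piecewise affine multifunction $G$, on a square $Q$ of side 1 centred at the origin and not necessarily parallel to the axes, such that*

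(i) *$G=\{0\}$ on $\partial Q$;*

(ii) *every piece satisfies $\operatorname{tr}Dg<0$ and $(Dg)_{22}\ne0$;*

(iii) *for distinct $g,\tilde g\in\mathcal G_T$, the difference $g_2-\tilde g_2$ of the second coordinates has no zero in the interior of $T$.*

*Proof.* Put $\tau(r)=\min\{1,\frac23(2-r)\}$. For $b,v\in\mathbb Z^2$ with $|v|_\infty\le2$, define
$$p_{b,v}(x)=b+\tau(|x-b|_\infty)\,v\qquad\text{on the square }|x-b|_\infty\le2 .$$
Let $P(x)$ be the set of all values $p_{b,v}(x)$ defined at $x$.

If $|x-b|_\infty=2$, choose $b'\in\mathbb Z^2$ with $|x-b'|_\infty\le\frac12$. Then $|b-b'|_\infty\le2$ and $p_{b,v}(x)=b=p_{b',b-b'}(x)$. So the indices $b$ with $|x-b|_\infty=2$ may be omitted without changing $P(x)$.

The lines $x_i\in\frac12\mathbb Z$ and $x_1\pm x_2\in\mathbb Z$ triangulate the plane by congruent triangles. By the preceding observation, on each closed triangle $T$ the set $P(x)$ consists of the values of those $p=p_{b,v}$ whose domain contains $T$. Each of them is affine on $T$ and satisfies
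$$\operatorname{div}p\le\tfrac43,\qquad |p(x)-x|_\infty\le4 .$$

Let $q$ be a large integer and $r(x)=|x|_\infty/q$. On a triangle $T\subset[-q,q]^2$ the function $r$ is affine, and $\nabla r\cdot x=r$. For each $p$ belonging to $T$ put $h=(1-r)(p-\frac56x)$. Then
$$\operatorname{div}h=(1-r)\big(\operatorname{div}p-\tfrac53\big)-\frac r6-\nabla r\cdot(p-x)\le-\frac16+\frac4q .$$
Let $g$ be the affine map which agrees with $h$ at the vertices of $T$. The second derivatives of $h$ are $O(1/q)$, so $Dg=Dh+O(1/q)$ on $T$. Hence $\operatorname{tr}Dg<0$ when $q$ is large.

These maps $g$ define a multifunction. At a vertex $x$ their values form the set $(1-r(x))(P(x)-\frac56x)$, whichever triangle is used. On an edge shared by two triangles, the two finite families of affine maps $p$ have the same set of values at every point. They therefore have the same set of restrictions to the edge, and the restriction of $p$ determines that of $g$. Finally, the pieces vanish on the boundary of $[-q,q]^2$, since $r=1$ there.

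For all but finitely many unit vectors $e$, we have $\langle Dg\,e,e\rangle\ne0$ for every piece, and $\langle g-\tilde g,e\rangle\not\equiv0$ for every pair of distinct pieces. Apply to both the domain and the range a rotation taking such an $e$ to $e_2$. This preserves traces. Now subdivide the triangles along the zero lines of the functions $g_2-\tilde g_2$, and rescale the domain. ∎

To control slopes in the unit ball of $2\times2$ matrices we use the barrier function
$$\Psi(A)=-\log\det(I-A^TA)\ge0,\qquad\|A\|<1 .$$
This function, and the scaling of the perturbation in the next lemma, are familiar from interior point methods [12].

**Lemma 3.3.** *For every sufficiently small $\varepsilon>0$ there are $c_0,\lambda>0$ with the following property. Let $\Sigma=\operatorname{diag}(\sigma_1,\sigma_2)$ with $1>\sigma_1\ge\sigma_2\ge0$, let $B=(I-\Sigma^2)^{1/2}$, and let $\Sigma'=\Sigma+\varepsilon B\,Dg\,B$ for a piece $g$ of $G$. Then*
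$$\tfrac12B^2\le I-\Sigma'^T\Sigma'\le2B^2 \tag{1}$$
*as quadratic forms, and*
$$|\Sigma'-\Sigma|^2\ge c_0+\lambda\big(\Psi(\Sigma')-\Psi(\Sigma)\big). \tag{2}$$

*Proof.* Write $E=Dg$. Since $\Sigma$ and $B$ commute,
$$I-\Sigma'^T\Sigma'=B(I-Y)B,\qquad Y=\varepsilon(\Sigma E+E^T\Sigma)+\varepsilon^2E^TB^2E .$$
This gives (1) for small $\varepsilon$. It also gives, uniformly in $\Sigma$ and $g$,
$$\Psi(\Sigma')-\Psi(\Sigma)=-\log\det(I-Y)=2\varepsilon\operatorname{tr}(\Sigma E)+O(\varepsilon^2).$$
There are finitely many pieces, all with $\operatorname{tr}E<0$. So there are $\alpha,\gamma>0$ such that $\operatorname{tr}(\Sigma E)\le-\alpha$ whenever $\sigma_2\ge1-\gamma$. For small $\varepsilon$, the increment of $\Psi$ is then at most $-\alpha\varepsilon$ in this case, and at most $1$ in every case.

If $\sigma_2<1-\gamma$, then $|\Sigma'-\Sigma|\ge\varepsilon(1-\sigma_2^2)|E_{22}|\ge\varepsilon\gamma|E_{22}|$. Choose $\lambda>0$ with $2\lambda\le(\varepsilon\gamma E_{22})^2$ for all pieces. Then (2) holds in both cases with $c_0=\lambda\min\{1,\alpha\varepsilon\}$. ∎

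We fix such an $\varepsilon$ and from now on write $G$ and $g$ for $\varepsilon G$ and $\varepsilon g$. We may assume that $|g|\le1$ on $Q$. Let $M\ge2$ bound the numbers $\#\mathcal G_T$, and let $d(u)=\operatorname{dist}(u,\partial T)\le\frac12$ for $u\in T$. By (iii) there is $\kappa>0$ such that
$$|g_2(u)-\tilde g_2(u)|\ge\kappa\,d(u),\qquad u\in T,\quad g\ne\tilde g\in\mathcal G_T . \tag{3}$$
We put $\theta=\min\{\frac13,\frac\kappa{12}\}$.

## 4 Multifunctions generated by repeated refinement

We insert copies of $G$ into affine maps, in coordinates adapted to their slopes, and repeat this on each of the resulting pieces.

**Definition 4.1.** A **cell** consists of an affine map $a:\mathbb R^2\to\mathbb R^2$ with slope $A$, $\|A\|<1$, a singular value decomposition $A=U\Sigma R^T$ with $\sigma_1\ge\sigma_2$, a point $z\in\mathbb R^2$ and a **size** $\ell>0$. With $B=(I-\Sigma^2)^{1/2}$, its **chart**, **domain** and **height** are
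$$\varphi(x)=\ell^{-1}BR^T(x-z),\qquad S=\varphi^{-1}(Q),\qquad\eta=\ell\|B\| .$$
We denote a cell by the same letter as its domain, although different cells may overlap.

For $T\in\mathcal T$ and $g\in\mathcal G_T$, consider the affine map
$$a'=a+\ell\,UB\,(g\circ\varphi). \tag{4}$$
It satisfies $|a'-a|\le\eta$ on $S$. Its slope is $A'=U(\Sigma+B\,Dg\,B)R^T$, and $\|A'\|<1$ by (1). Fix a singular value decomposition of $A'$, with corresponding matrices $R'$ and $B'$.

We take a Whitney decomposition [15] of the open polygon $O=B'R'^T\varphi^{-1}(\operatorname{int}T)$. It consists of the maximal closed squares, in the dyadic grid generated by $Q$, whose side $\ell'$ is at most $\theta$ times their distance from the complement of $O$. These squares have disjoint interiors and their union is $O$. By maximality, at each point $w$ of such a square,
$$\tfrac13\theta\operatorname{dist}(w,\partial O)\le\ell'\le\theta\operatorname{dist}(w,\partial O).$$
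The preimage of the square under $B'R'^T$ is the domain of a cell $S'$ with map $a'$ and size $\ell'$. We call these cells the **children** of $S$ belonging to $(T,g)$.

The **root**, of generation 0, has $a=0$, $\ell=1$, and $R,z$ chosen so that its domain is $[0,1]^2$. Children of cells of generation $j$ have generation $j+1$.

**Lemma 4.2.** *If $S'$ is a child of $S$ and $x\in S'$, then*
$$\ell'\ge\tfrac15\theta\,d(\varphi(x))\,\ell,\qquad\eta'\le2\theta\,d(\varphi(x))\,\eta\le\theta\eta . \tag{5}$$
*If $S_0,\dots,S_J$ is a sequence of successive children starting at the root, then their slopes satisfy*
$$\sum_{j<J}|A_{j+1}-A_j|^2\ge c_0J. \tag{6}$$

*Proof.* We have $|B'R'^T\xi|^2=\langle(I-A'^TA')\xi,\xi\rangle$. By (1), the affine map $B'R'^T\varphi^{-1}$, which takes $\operatorname{int}T$ onto $O$, multiplies distances by factors between $\ell/\sqrt2$ and $\sqrt2\,\ell$. Also $\|B'\|\le\sqrt2\|B\|$. This proves (5).

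The Frobenius norm and $\Psi$ are unchanged by orthogonal factors. So (6) follows by summing (2), since $\Psi(A_0)=0\le\Psi(A_J)$. ∎

Now fix an integer $J\ge1$. We attach to each cell a second affine map $\psi:\mathbb R^2\to\mathbb R^2$, which will serve as a test field. For the root, $\psi=0$. If $S$ has generation $j$, the map (4) and its children receive
$$\psi'=\psi-2A^T(a'-a)\quad\text{if }j<J,\qquad\psi'=\psi\quad\text{if }j\ge J .$$
Then $\|D\psi\|\le4J$ for all cells. Hence all the maps $(a,\psi)$ are 1-Lipschitz when $\mathbb R^2\times\mathbb R^2$ carries the norm $\max\{|y|,|w|/(4J)\}$. We use this norm for the multifunctions $H$ below.

In the situation of (6), the identity $-2\operatorname{tr}(A^T(A'-A))=|A'-A|^2+|A|^2-|A'|^2$ gives
$$\operatorname{div}\psi_J=\sum_{j<J}|A_{j+1}-A_j|^2-|A_J|^2\ge c_0J-2 . \tag{7}$$

**Definition 4.3.** For $x\in S$ let $H_{S,0}(x)=\{(a(x),\psi(x))\}$. For $\varphi(x)\in T$ let
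$$H_{S,k+1}(x)=\bigcup_{g\in\mathcal G_T}H^g(x).$$
Here $H^g(x)=H_{S',k}(x)$ if $x$ lies in a child $S'$ belonging to $(T,g)$, and $H^g(x)=\{(a'(x),\psi'(x))\}$ if $\varphi(x)\in\partial T$.

**Lemma 4.4.** *The multifunction $H_{S,k}$ is well defined and 1-Lipschitz on $S$. It equals $\{(a,\psi)\}$ on $\partial S$, and its images have at most $M^k$ points. As $k\to\infty$ it converges uniformly to a 1-Lipschitz multifunction $H_{S,\infty}$ with compact images.*

*Proof.* We use induction on $k$, for all cells at once. On the boundary of a child belonging to $(T,g)$, the induction hypothesis gives the value $\{(a',\psi')\}$. So $H^g$ is well defined, and it is 1-Lipschitz on each such child.

Suppose that $x,x'\in\varphi^{-1}(T)$ do not lie in a common child belonging to $(T,g)$. Split the segment $[x,x']$ at the point where it leaves a child containing $x$, and at the first point from there on which lies in a child containing $x'$. If an endpoint lies in no child, use the endpoint itself. At both splitting points $H^g=\{(a',\psi')\}$, so the triangle inequality shows that $H^g$ is 1-Lipschitz. Hence so is the union of the $H^g$.

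If $\varphi(x)\in\partial T$, this union is the image of $G(\varphi(x))$ under an affine map depending only on $S$ and $x$. It is therefore independent of $T$, and by Lemma 3.2(i) it equals $\{(a,\psi)\}$ on $\partial S$. Being 1-Lipschitz on each of finitely many closed polygons covering the convex set $S$, the multifunction $H_{S,k+1}$ is 1-Lipschitz on $S$. The bound on the number of points is immediate.

Finally, $|a'-a|\le\eta$ and (5) give $\operatorname{haus}(H_{S,k}(x),H_{S,k+1}(x))\le\theta^k\eta$ by induction, and the convergence follows. ∎

For $0\le k\le\infty$ we write $H_k$ for the multifunction of the root, and define
$$F_k(x)=\{y:(y,w)\in H_k(x)\text{ for some }w\},\qquad x\in[0,1]^2 .$$
The multifunction $F_k$ is 1-Lipschitz and does not depend on $J$. Its images lie in the disc $|y|\le\frac32$.

Let $\mathcal N$ be the union of the sets $\varphi^{-1}(\partial T)$ over all cells and all $T$. It has measure zero. For $x\notin\mathcal N$, a **branch** over $x$ is a sequence $S_0,S_1,\dots$ of successive children which starts at the root and whose members contain $x$. At each step the next cell is determined by the choice of $g$.

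The set $H_k(x)$ consists of the points $(a_k(x),\psi_k(x))$ over all branches. For $k=\infty$ these are understood as limits, which form a compact set because there are finitely many choices at each step. In particular $|w|\le3$ for all $(y,w)\in H_k(x)$.

**Lemma 4.5.** *If $x\notin\mathcal N$ and $(y,w),(\tilde y,\tilde w)\in H_k(x)$, then $|w-\tilde w|\le6|y-\tilde y|$.*

*Proof.* Let $S_j$ be the last common cell of the two branches, and put $d=d(\varphi_j(x))$. We may assume $j<k$. The largest diagonal entry of $B_j$ is the second one. So (3) and (4) give
$$s:=|a_{j+1}(x)-\tilde a_{j+1}(x)|\ge\kappa\,d\,\eta_j .$$
By (5), along either branch,
$$\sum_{i>j}|a_{i+1}(x)-a_i(x)|\le\frac{2\theta d\,\eta_j}{1-\theta}\le3\theta d\,\eta_j\le\frac s4 .$$
Hence $|y-\tilde y|\ge s/2$. Since all slopes have norm less than 1, we also have $|w-\tilde w|\le2(s+s/2)=3s$. ∎

Let $\mathcal B_\delta$ be the set of points which lie in some cell of generation $J$, within distance $\delta$ of its boundary.

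**Lemma 4.6.** *There is $\Lambda>1$, independent of $J$ and $\delta$, such that $\operatorname{meas}\mathcal B_\delta\le2\delta^{1/2}\Lambda^J$.*

*Proof.* Almost every point of a cell $S$ lies in at most $M$ of its children. By (5),
$$\sum_{S'}\frac{\operatorname{meas}S'}{\sqrt{\ell'}}\le\Lambda\,\frac{\operatorname{meas}S}{\sqrt\ell},\qquad\Lambda=M\sqrt{5/\theta}\int_Qd(u)^{-1/2}du<\infty .$$
So the sum of $\ell^{-1/2}\operatorname{meas}S$ over generation $J$ is at most $\Lambda^J$. The chart of $S$ is $\ell^{-1}$-Lipschitz. Hence the proportion of $S$ within distance $\delta$ of $\partial S$ is at most $\min\{1,4\delta/\ell\}\le2\sqrt{\delta/\ell}$. ∎

## 5 The optimal modulus of continuity of selections

The upper estimate is elementary. It comes from metric chains indexed by scale.

**Theorem 5.1.** *Every $\mathcal L$-Lipschitz multifunction $F:[0,1]^m\to K(\mathbb R^n)$ has a selection $f$ with*
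$$\omega(f,\delta)\le C(m)\,\mathcal L\,\delta\log(1/\delta),\qquad0<\delta\le\tfrac12 .$$

*Proof.* Take nested partitions of $[0,1]^m$ into dyadic cubes, and let $z_j(x)$ be the centre of the cube of side $2^{-j}$ containing $x$. Choose metric chains $f_j(x)\in F(z_j(x))$, making one choice for each cube. Then $|f_{j+1}-f_j|\le\mathcal L\sqrt m\,2^{-j-2}$. So $f_j$ converges uniformly to a selection $f$, whose oscillation on a cube of side $2^{-j}$ is at most $\mathcal L\sqrt m\,2^{-j}$.

The points $x$ and $x+\delta e_i$ lie in different cubes of side $2^{-j-1}$ only for a set of $x$ of measure at most $2^{j+1}\delta$. Choose $k$ with $2^{-k}\le\delta<2^{1-k}$. Then each integral in $\omega(f,\delta)$ is at most
$$\mathcal L\sqrt m\Big(\sum_{j<k}2^{j+1}\delta\,2^{-j}+2^{-k}\Big)\le\mathcal L\sqrt m\,(2k+1)\,\delta .\qquad∎$$

All our lower estimates follow from the next proposition.

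**Proposition 5.2.** *Let $\zeta$ be a Lipschitz function with $0\le\zeta\le1$ and compact support in $(0,1)^2$, and let $0<\delta<\operatorname{dist}(\operatorname{supp}\zeta,\partial[0,1]^2)$. Let $1\le J\le k\le\infty$ with $J$ finite. Then every probabilistic selection $\mu$ of $F_k$ satisfies*
$$\frac6\delta\sum_{i=1}^2\int\zeta(x)\,W(\mu_{x+\delta e_i},\mu_x)\,dx\ge(c_0J-14)\int\zeta-6\operatorname{Lip}(\zeta)-2(c_0+8)J\delta^{1/2}\Lambda^J .$$

*Proof.* For $i=1,2$ put
$$\Phi_i(x,y)=\min\{w_i+6|y-y'|:(y',w)\in H_k(x)\}.$$
This function is continuous, and it is 6-Lipschitz in $y$. By Lemma 4.5, $\Phi_i(x,y)=w_i$ whenever $x\notin\mathcal N$ and $(y,w)\in H_k(x)$.

Let $x\in\operatorname{supp}\zeta$ be such that $x$ and the two points $x^i=x+\delta e_i$ lie outside $\mathcal N$. Let $(y,w)\in H_k(x)$. By Lemma 4.4 there are $(y^i,w^i)\in H_k(x^i)$ with $|y^i-y|\le\delta$ and $|w^i-w|\le4J\delta$. Therefore
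$$D(x,y):=\sum_i\big(\Phi_i(x^i,y)-\Phi_i(x,y)\big)\ge\sum_i(w^i_i-w_i)-12\delta\ge-(8J+12)\delta .$$

If moreover $x\notin\mathcal B_\delta$, the cell $S_J$ on the branch of $(y,w)$ contains both points $x^i$. Applying Lemma 4.4 to this cell, we can choose $(y^i,w^i)$ in $H_{S_J,k-J}(x^i)\subset H_k(x^i)$. The map $\psi$ does not change after generation $J$, so $w=\psi_J(x)$ and $w^i=\psi_J(x^i)$. Then $\sum_i(w^i_i-w_i)=\delta\operatorname{div}\psi_J$, and (7) gives $D(x,y)\ge(c_0J-14)\delta$.

In both cases,
$$D(x,y)\ge\delta\big(c_0J-14-(c_0+8)J\,\mathbf 1_{\mathcal B_\delta}(x)\big). \tag{8}$$

Put $u_i(x)=\int\Phi_i(x,y)\,d\mu_x(y)$, so that $|u_i|\le3$ almost everywhere. Since $\Phi_i(x^i,\cdot)$ is 6-Lipschitz,
$$\sum_i\big(u_i(x^i)-u_i(x)\big)\ge\int D(x,y)\,d\mu_x(y)-6\sum_iW(\mu_{x^i},\mu_x).$$
Multiply by $\zeta(x)$ and integrate. With $\zeta$ extended by zero, the left-hand side becomes
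$$\sum_i\int u_i(x)\big(\zeta(x-\delta e_i)-\zeta(x)\big)dx\le6\operatorname{Lip}(\zeta)\,\delta .$$
The claim now follows from (8) and Lemma 4.6. ∎

**Theorem 5.3.** *Let $m,n\ge2$. There are a 1-Lipschitz multifunction $F:[0,1]^m\to K(\mathbb R^n)$ and constants $c,\delta_0>0$ such that every selection, and more generally every probabilistic selection $\mu$, satisfies*
$$\omega(\mu,\delta)\ge c\,\delta\log(1/\delta),\qquad0<\delta<\delta_0 .$$
*Moreover, no selection of $F$ has bounded variation on any nonempty open subset of $(0,1)^m$.*

*Proof.* Let $m=n=2$ and $F=F_\infty$. Fix $\zeta\not\equiv0$ as in Proposition 5.2, and take
$$J=\Big\lfloor\frac{\log(1/\delta)}{4\log\Lambda}\Big\rfloor .$$
Then $J\delta^{1/2}\Lambda^J\le J\delta^{1/4}\to0$ as $\delta\to0$. For all $\delta$ below a threshold depending only on $\zeta$, the proposition gives
$$\sum_i\int\zeta(x)\,W(\mu_{x+\delta e_i},\mu_x)\,dx\ge\frac{c_0}{48\log\Lambda}\,\delta\log(1/\delta)\int\zeta .$$
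This proves the first claim. The second follows by taking $\zeta$ supported in the given open set, because for a function of bounded variation there the left-hand side is $O(\delta)$.

For general $m$ and $n$, take $F(x)=F_\infty(x_1,x_2)\times\{0\}$. The last estimate is uniform in $\mu$, so it can be integrated over the remaining variables. ∎

## 6 Random chains

The selection in Theorem 5.1 depends on the whole multifunction. In this section we construct a random point which depends only on the set, and which also takes advantage of a bound on its cardinality. We use shared rejection sampling, as in [10]. The proof of Lemma 6.2 below rests on a doubling property of the law of this point. The existence of doubling measures on compact sets goes back to [16].

In this section $|\cdot|$ denotes the maximum norm, which is also used for distances and for the closed balls $\mathbb B(a,r)$. Constants depend only on $n$. We put $r_j=2^{-j}$.

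Let $\xi_{j,t}$ and $U_{j,t}$, $j,t\ge1$, be independent random variables. Each $\xi_{j,t}$ takes the value $v\in\mathbb Z^n$ with probability proportional to $e^{-|v|}$, and each $U_{j,t}$ is uniform on $(0,2)$. The same variables are used for all sets.

**Definition 6.1.** The **random chain** of a nonempty compact set $K\subset[0,1]^n$ starts at $x_0=0$. Given $x_{j-1}$, the point $x_j$ is the first of the proposals $z=x_{j-1}+r_j\xi_{j,t}$, $t=1,2,\dots$, which is accepted. A proposal is accepted if $\operatorname{dist}(z,K)<U_{j,t}r_j$.

Thus $x_j\in r_j\mathbb Z^n$ and $\operatorname{dist}(x_j,K)<2r_j$. For $a\in K$ let $z_j(a)$ be a nearest point of $r_j\mathbb Z^n$. One of these points is within $5r_j$ of $x_{j-1}$, so each trial is accepted with probability at least $c$. The transition probabilities therefore satisfy
$$p_j(x,z)\le Ce^{-|z-x|/r_j},\qquad p_j(x,z_j(a))\ge c\,e^{-|z_j(a)-x|/r_j}. \tag{9}$$

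Write $\mathbb E_j$ for conditional expectation given the random variables of the first $j$ levels. By (9), $\mathbb E_{j-1}\exp\big(\frac34|x_j-x_{j-1}|/r_j\big)\le C$. Apply Jensen's inequality with exponent $2^{1-i}$ at level $j+i$, and multiply over $i\ge1$. This shows that $s(K)=\lim x_j\in K$ exists almost surely, and that
$$\mathbb E_j\exp\big(\tfrac32|s(K)-x_j|/r_j\big)\le C. \tag{10}$$
The construction is jointly measurable in $K$ and the random variables. On the exceptional null event we let $s(K)$ be the lexicographic minimum of $K$.

For $a\in K$ let $\mathcal I(a)$ be the set of $i\ge0$ for which some $a'\in K$ satisfies $r_i/2<|a'-a|\le r_i$.

**Lemma 6.2.** *If $K$ is finite, then $\mathbb E\,\#\mathcal I(s(K))\le C\log\#K$.*

*Proof.* Let $\nu$ be the law of $s(K)$. Fix $a\in K$ and $i\in\mathcal I(a)$, with a corresponding point $a'$. Put $j=i+1$ and $z^*=z_j(a)$, and let $\pi$ be the law of $x_j$.

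By (9), $\pi(z)\le Ce^{|z-z^*|/r_j}\pi(z^*)$. By (10), given $x_j=z$, the probability that $s(K)\in\mathbb B(a,2r_i)$ is at most $Ce^{-3|z-z^*|/(2r_j)}$. Summation over $z\in r_j\mathbb Z^n$ gives
$$\nu(\mathbb B(a,2r_i))\le C\pi(z^*).$$

Conversely, given $x_j=z^*$, the next $q$ points of the chain are $z_{j+1}(a'),\dots,z_{j+q}(a')$ with probability at least $c^q$, by (9). If $q=q(n)$ is large enough, (10) then places $s(K)$ in $\mathbb B(a',r_i/4)$ with probability at least $\frac12$. Hence $\nu(\mathbb B(a',r_i/4))\ge c\,\pi(z^*)$.

The ball $\mathbb B(a',r_i/4)$ lies in $\mathbb B(a,2r_i)$ and is disjoint from $\mathbb B(a,r_i/4)$. It follows that
$$\nu(\mathbb B(a,r_i/4))\le(1-c)\,\nu(\mathbb B(a,2r_i)),\qquad i\in\mathcal I(a).$$
Using the indices in the most populous residue class modulo 3, we obtain $\nu(\{a\})\le(1-c)^{\#\mathcal I(a)/3}$. So the expectation in the lemma is at most $C$ times the entropy of $\nu$, and this entropy is at most $\log\#K$. ∎

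**Theorem 6.3.** *Let $K,K'\subset[0,1]^n$ be nonempty compact sets with $\operatorname{haus}(K,K')=\delta>0$. Then*
$$\mathbb E|s(K)-s(K')|\le C(n)\,\delta\,\min\{\log(2+1/\delta),\ \log(2\#K)\}.$$

*Proof.* Let $x_j$ and $x_j'$ be the two chains, and let $k\ge0$ be the largest integer with $r_k\ge\delta$. By (10), the event that the chains agree up to level $k$ contributes at most $Cr_k\le2C\delta$ to the expectation. For $1\le j\le k$ let $E_j$ be the event that they first differ at level $j$.

Condition on the first $j-1$ levels, and suppose that the chains agree so far, with $x_{j-1}=x$. A given proposal is accepted for exactly one of the two sets with probability at most $\delta/r_j$. Consider the first proposal accepted for at least one set. It is reached after at most $C$ trials on average, and on $E_j$ it is accepted for only one set. If it is accepted only for $K$, it equals $x_j$. If it is accepted only for $K'$, then $x_j$ is obtained from fresh trials and has law $p_j(x,\cdot)$. Consequently the conditional probability of $E_j\cap\{x_j=z\}$ is at most $C(\delta/r_j)e^{-|z-x|/r_j}$. The same holds for $x_j'$. Together with (10) this gives
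$$\mathbb E_{j-1}\Big[\mathbf 1_{E_j}\big(e^{|s(K)-x|/(2r_j)}+e^{|s(K')-x|/(2r_j)}\big)\Big]\le C\delta/r_j . \tag{11}$$

By (9) and (10), there is a constant $C_1$ such that $|s(K)-x|\le C_1r_j$ with conditional probability at least $\frac12$. Let $a$ be any point of $K\cap\mathbb B(x,C_1r_j)$. Every $b\in K$ satisfies
$$|b-a|\le\sum_{i\in\mathcal I(a)}r_i\,\mathbf 1_{\{|b-a|>r_i/2\}} .$$
Apply this with $b=s(K)$, and with $b$ a point of $K$ within distance $\delta\le r_j$ of $s(K')$. Markov's inequality and (11) yield
$$\mathbb E_{j-1}\big[\mathbf 1_{E_j}|s(K)-s(K')|\big]\le C\delta\Big(\frac\delta{r_j}+\Theta_j(a)\Big),\qquad\Theta_j(a)=\sum_{i\in\mathcal I(a)}\frac{r_i}{r_j}\,e^{-r_i/(4r_j)} .$$
By the choice of $C_1$, the infimum of $\Theta_j(a)$ over the admissible points $a$ is at most $2\,\mathbb E_{j-1}\Theta_j(s(K))$.

Taking expectations and summing over $j$, we get
$$\mathbb E|s(K)-s(K')|\le C\delta\Big(1+\mathbb E\sum_{j=1}^k\Theta_j(s(K))\Big).$$
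Since $\sum_{l\in\mathbb Z}2^le^{-2^l/4}<\infty$, we have both $\Theta_j(a)\le C$ and $\sum_j\Theta_j(a)\le C\,\#\mathcal I(a)$. The first bound gives the term $\log(2+1/\delta)$. The second, with Lemma 6.2, gives the term $\log(2\#K)$. ∎

## 7 Examples

We now combine the estimates of Sections 5 and 6 in three settings. In the first two the optimal order is obtained.

### 7.1 Multifunctions with finite images

A bound on the number of points in the images restores the existence of selections of bounded variation. No multiplicities are assigned, so points may split and merge freely.

**Corollary 7.1.** *Let $N\ge2$.*

(a) *Every bounded measurable multifunction $F:[0,1]^m\to K(\mathbb R^n)$ with $\#F(x)\le N$ and $\operatorname{Var}(F)<\infty$ has a selection $f$ with*
$$\operatorname{Var}(f)\le C(n)\log N\cdot\operatorname{Var}(F).$$

(b) *For $m,n\ge2$ there is a 1-Lipschitz multifunction with $\#F(x)\le N$, all of whose probabilistic selections satisfy $\operatorname{Var}(\mu)\ge c\log N$. Here $c$ is an absolute constant.*

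*Proof.* (a) After a translation and a dilation, the images lie in $[0,1]^n$. Put $f(x)=s(F(x))$. By Theorem 6.3, $\mathbb E\,\omega(f,\delta)\le C\log N\cdot\omega(F,\delta)$. Apply Fatou's lemma along a sequence $\delta\to0$ which realizes $\operatorname{Var}(F)$. Some realization of $f$ then satisfies the claim.

(b) Take $F(x)=F_J(x_1,x_2)\times\{0\}$ with $J=\lfloor\log N/\log M\rfloor$. In Proposition 5.2 fix $\zeta$, put $k=J$, integrate over the remaining variables and let $\delta\to0$. This gives $\operatorname{Var}(\mu)\ge cJ-C$, which proves the claim for large $N$. For the remaining values of $N$, take $F(x)=\{x_1e_1\}$ and decrease $c$. ∎

### 7.2 Selectors for non-convex sets

The Steiner point chooses a point of a convex compact set in a Lipschitz way. For general sets, call a Borel map $K\mapsto\mu_K$ with $\mu_K(K)=1$ a *probabilistic selector*. Its regularity is measured from the Hausdorff distance to $W$.

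**Corollary 7.2.** *Let $n\ge2$, and consider probabilistic selectors on the nonempty compact subsets of $[0,1]^n$. Up to factors depending only on $n$:*

(a) *the best possible modulus of continuity is $\delta\log(1/\delta)$ as $\delta\to0$;*

(b) *the best possible Lipschitz constant on sets of at most $N$ points, $N\ge2$, is $\log N$.*

*Both orders are attained by the law of $s(K)$.*

*Proof.* The upper bounds are Theorem 6.3. For the lower bounds, scale and translate the multifunctions of Theorem 5.3 and Corollary 7.1(b), with $m=2$, so that their images lie in $[0,1]^n$. Composing a selector with them gives probabilistic selections, to which those results apply. ∎

### 7.3 Expected values with moving support

In optimization under decision-dependent uncertainty, one places a probability measure on a moving set and asks whether expected costs are Lipschitz. In [6] this is proved for the uniform measure on Lipschitz multifunctions with convex, full-dimensional images. For general compact images, no choice of measures need have this property.

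**Corollary 7.3.** *Let $F$ be the multifunction of Theorem 5.3, and let $\mu$ be any probabilistic selection of $F$. Then there is a Lipschitz function $u$ on $\mathbb R^n$ such that $x\mapsto\int u\,d\mu_x$ is not Lipschitz.*

*Proof.* Suppose there is none. Then the functionals
$$u\mapsto\frac1{|x-x'|}\int u\,d(\mu_x-\mu_{x'}),\qquad x\ne x',$$
are pointwise bounded on the Banach space of Lipschitz functions vanishing at the origin. By the uniform boundedness principle, $W(\mu_x,\mu_{x'})\le C|x-x'|$. This contradicts Theorem 5.3. ∎
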